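\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{physics}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{An objective collapse model without fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collapse models driven by state independent noise have so far reproduced Born's rule only when their stochastic and non-linear terms obey a precise relation. We show that no such relation is needed if each pointer state is spread over many branches that feel independent noise. For piecewise constant noise with any bounded probability density and any correlation time, and for any non-decreasing Lipschitz non-linearity, we find a sharp threshold for the stability of collapsed states. We prove that everywhere above this threshold all states collapse, and that symmetry-related pointer states are selected according to Born's rule, up to an error that vanishes as a power of the pointer's entropy. The result holds for any number of outcomes, and also for the average weights at all intermediate times. Born's rule thus emerges throughout an open region of parameter space, as a consequence of stability.
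\end{abstract}

\maketitle

\section{Introduction}
Objective collapse theories account for the single outcome of a quantum measurement by adding small stochastic and non-linear terms to Schr\"odinger's equation~\cite{GRW,CSL,review}. The outcomes have to follow Born's rule, and one may ask how much of that rule must be put in by hand. Mertens, Wesseling, and van Wezel showed that it need not be contained in the noise~\cite{MWW}. Their model for two pointer states has a deterministic non-linear term and a separate linear noise term, whose statistics do not depend on the state. Born's rule follows if the strengths of the two terms are matched. The authors point out that this matching does not carry over easily to more general settings.

Later work extended the model in several directions. For static noise, versions with any number of outcomes were built from uniform random variables of a prescribed range~\cite{general}. In the white-noise limit, Born's rule holds once a fluctuation-dissipation relation is imposed, and the dynamics then becomes continuous spontaneous localisation~\cite{colored,white}. At finite correlation times the couplings of two-state models have been adjusted numerically, but the average weights still deviate from Born's rule during the collapse~\cite{witness}. For many states, common choices of correlated noise were reported to fail, and it was left open whether any choice succeeds~\cite{white}. The successful cases all rest on an equality between couplings, which remains an input in recent work~\cite{Lenstra}.

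Here, we replace that equality by an inequality. We keep the many-state equation of Ref.~\cite{white}, but allow a general non-linearity, leave all couplings free, and let each pointer state consist of many of the components on which the noise acts. We prove that Born's rule emerges in the limit of many components whenever the non-linearity exceeds the threshold for keeping a collapsed state collapsed. Above that threshold, the limiting statistics are insensitive to the strength and shape of the non-linearity, and to the strength, distribution, and correlation time of the noise.

Several of the ideas involved have precedents. Deutsch and Zurek obtained Born's rule by splitting a state into components of equal amplitude and appealing to symmetry and continuity~\cite{Deutsch,Zurek}. Our proof has the same outline, but derives the splitting and the continuity from the equation of motion. Hanson, Bashinsky, and Weidner connected Born's rule to counting Everett branches above a cutoff in weight~\cite{Hanson,Bashinsky,Weidner}, and Pearle obtained it from random phases in a specially constructed non-linear coupling~\cite{Pearle}. The early stage of our dynamics is a random energy model~\cite{Derrida}. That normalisation can select the exponent one in random multiplicative growth, whatever the noise strength, is familiar from Gabaix's explanation of Zipf's law~\cite{Gabaix}.

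Section~\ref{sec:req} lists the properties we ask of the model, and Sec.~\ref{sec:model} constructs it. Section~\ref{sec:dyn} states the results and explains their origin, and Sec.~\ref{sec:disc} discusses their scope. Complete proofs are given in the appendices.

\section{Requirements for a collapse theory without fine tuning}
\label{sec:req}
We adopt the three requirements of Ref.~\cite{MWW}. First, microscopic objects should be unaffected on observable time scales. Secondly, a superposition of pointer states should reduce to one of them and stay there. Thirdly, the outcomes should follow Born's rule. The dynamics has to be non-linear to achieve this~\cite{linear}, but the noise should enter linearly and be independent of the state.

We add the demand that these properties survive small changes of the couplings, of the noise distribution, and of the form of the non-linearity. The two-state model does not meet this demand. For slow noise of amplitude $B_0$ and a non-linearity of strength $J$, it selects a state of initial weight $\cos^2(\theta/2)$ with probability $[1+(J/B_0)\cos\theta]/2$, as long as this lies between zero and one. That is Born's rule only at $J=B_0$. As with other universal behaviour, we will look for insensitivity to parameters in a limit of many degrees of freedom.

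\section{Constructing the model}
\label{sec:model}

\subsection{Introducing branches of the pointer states}
Let $\Pi_1,\dots,\Pi_n$ be mutually orthogonal projectors that sum to the identity, and call their ranges \emph{branches}. They may have any dimension, and represent the finest distinctions to which the collapse terms are sensitive. A state assigns to each branch the weight
\begin{align}
p_a=\frac{w_a}{Z},\qquad w_a=\bra{\psi}\Pi_a\ket{\psi},\qquad Z=\sum_a w_a .
\end{align}
A measurement outcome $j$ corresponds to a set of branches, which we call a \emph{sector}. These could be the many microscopic positions or configurations that give the same reading on a dial. The sectors partition the branches. We write $P_j$ for the total weight of sector $j$, and $P_A$ for that of a union $A$ of sectors. The Hamiltonian $H$ is taken to commute with all $\Pi_a$, so that it does not affect the weights.

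\subsection{Introducing the noise}
Each branch feels its own noise $\xi_a(t)$, with correlation time $\tau$. As in the stability estimate of Ref.~\cite{MWW}, the noise is constant on each interval $[k\tau,(k+1)\tau)$ and is then drawn anew. Values for different branches and intervals are independent, and all have the same probability density $f$. We assume only that $f$ has zero mean and is supported in a bounded interval $[-B,B]$.

The noise will affect our conclusions through the rate
\begin{align}
\Lambda=\frac1\tau\ln \E\, e^{\tau\xi},
\end{align}
where $\E$ is the noise average. It obeys $0<\Lambda<B$. For a flat distribution, $\Lambda=\tau^{-1}\ln[\sinh(B\tau)/(B\tau)]$.

\subsection{Introducing the non-linear term}
Each branch is amplified at a rate $g(p_a)$ set by its own weight. The function $g$ is non-decreasing and has a finite Lipschitz constant $G$, but is otherwise arbitrary. Adding a constant to it changes only the norm, so we set $g(0)=0$. We call $J=g(1)$ the strength of the non-linearity.

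\subsection{Assembling the model}
The state evolves according to
\begin{align}
i\hbar\frac{\partial}{\partial t}\ket{\psi}=\Big[H+\frac{i\hbar}{2}\sum_a\big(g(p_a)+\xi_a(t)\big)\Pi_a\Big]\ket{\psi},
\label{eq:model}
\end{align}
which implies
\begin{align}
\dot w_a=\gamma_a w_a,\qquad \dot p_a=p_a\Big(\gamma_a-\sum_b p_b\gamma_b\Big),\qquad \gamma_a=g(p_a)+\xi_a .
\label{eq:weights}
\end{align}
For $g(p)=Jp$ this is, up to normalisation, the many-state equation considered in Ref.~\cite{white}. If moreover $n=2$ and $p_1=\cos^2(\theta/2)$, it reads $\dot\theta=-\frac12\sin\theta\,(J\cos\theta+\xi_1-\xi_2)$, which has the form of the model in Ref.~\cite{MWW}.

Below, $C$ and $\kappa$ denote positive constants that depend only on $\tau g$ and the distribution of $\tau\xi$. In particular, they do not depend on the state, the number of branches, or the number of outcomes.

\section{Collapse dynamics}
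\label{sec:dyn}

\subsection{Microscopic objects}
Equation~\eqref{eq:weights} gives
\begin{align}
|\dot p_a|\le\Gamma p_a,\qquad \Gamma=2B+J.
\label{eq:speed}
\end{align}
If $g$ and $\xi$ are proportional to the size of the object times a very small constant, as in Ref.~\cite{MWW}, microscopic objects are unaffected for any practical length of time. This is the first requirement.

\subsection{Threshold for stable collapse}
A branch that carries nearly all the weight grows at the typical rate $J$, because its noise averages to zero over time. A cloud of very many light branches instead averages the growth factor $e^{\tau\xi}$ over its members, and grows at the rate $\Lambda$. Stability is decided by the competition between these rates.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that $J>\Lambda$, and let $c_0=(J-\Lambda)/4$.}

(a) \emph{If $1-p_a(0)\le\delta$, then $1-p_a(t)\le\sqrt\delta\,e^{-c_0t}$ for all $t\ge0$, with probability at least $1-C\delta^\kappa$.}

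(b) \emph{Let $T$ be the first multiple of $\tau$ for which some branch obeys $1-p_a(T+t)\le\frac12e^{-c_0t}$ for all $t\ge0$. For every initial state, $T$ is finite with probability one, and $\E T\le C\tau(1+\ln n)$.}

\emph{Suppose instead that $J<\Lambda$.}

(c) \emph{Let $p_1(0)=1-\delta$ for any fixed $\delta\in(0,1)$, with the remaining weight spread evenly over the other branches. Then $\lim_{k\to\infty}\limsup_{n\to\infty}\E\,p_1(k\tau)=0$.}
\medskip

This is proved in Appendices~\ref{app:stab} and~\ref{app:collapse}. The second requirement is therefore met, uniformly in $n$, above the threshold $J=\Lambda$ and violated below it. Since $\Lambda<B$, any $J\ge B$ is above threshold for all correlation times. For short correlation times $\Lambda\approx\tau\E\xi^2/2$, while the fluctuation-dissipation relation of Ref.~\cite{white} reads $J=\tau\E\xi^2$ in our notation. That relation picks out one point, at about twice the threshold, in the stable region.

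\subsection{Macroscopic pointers}
Two numbers characterise the initial state. The first is its min-entropy,
\begin{align}
L=-\ln\max_a p_a(0),
\end{align}
which is large if the state is spread over many branches. The second measures how much the sectors differ in this spreading. For each occupied sector, let $\mu_j$ be the distribution of $\ln p_a(0)$ when a branch of that sector is drawn with probability $p_a(0)/P_j(0)$. We define
\begin{align}
\Delta=\inf_\mu\sum_jP_j(0)\,\mathcal W(\mu_j,\mu).
\end{align}
The infimum is over probability distributions on the real line. The Wasserstein distance $\mathcal W(\mu_j,\mu)$ is the smallest mean value of $|x-y|$ over joint distributions with marginals $\mu_j$ and $\mu$.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $J>\Lambda$. For every initial state and every union $A$ of sectors,}
\begin{align}
\sup_{t\ge0}\big|\E P_A(t)-P_A(0)\big|\le C\left(\frac{1+\Delta}{\sqrt L}\right)^{\kappa}.
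\label{eq:born}
\end{align}
\emph{The probability that the state collapses into $A$ differs from $P_A(0)$ by at most the same amount.}
\medskip

The proof in Appendix~\ref{app:born} has three ingredients. First, for a time of order $L/\Gamma$ all branches are so light that the non-linear term is negligible. The norm then self-averages, so that dividing by it removes exactly the mean growth rate $\Lambda$. This supplies the compensation that few-state models obtain by tuning.

Secondly, during this time the noise spreads the logarithms of the weights over a range of order $\sqrt L$, which washes out initial differences of order $\Delta$. Among branches of nearly equal weight, the fraction that belongs to $A$ is then close to $P_A(0)$, for all weights that matter. Branches of exactly equal weight are equally likely to be selected, by symmetry.

Thirdly, we need to know that rounding the weights, and discarding a set of branches with small total weight, hardly affects the outcome. This is the main difficulty, because the dynamics amplifies differences and lasts arbitrarily long as $L$ grows. Appendix~\ref{app:cont} shows that for $J>\Lambda$, two solutions driven by the same noise nevertheless obey
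\begin{align}
\E\sup_{t\ge0}\|p(t)-p'(t)\|\le C\,\|p(0)-p'(0)\|^\kappa,
\label{eq:cont}
\end{align}
where $\|x\|=\sum_a|x_a|$ and the constants are independent of $n$.

\subsection{Application to measurement}
Consider a device whose pointer states are related by a symmetry that permutes the branches. After interacting with a microscopic system, the joint state is
\begin{align}
\ket{\psi}=\sum_{j=1}^M\alpha_j\ket{s_j}U_j\ket{\phi},
\label{eq:premeas}
\end{align}
where $U_j$ maps the branches of a reference sector onto those of sector $j$. If the pointer state $\ket{\phi}$ has branch weights $q_b$, the initial weights are $|\alpha_j|^2q_b$. Each $\mu_j$ is then the same distribution shifted by $\ln|\alpha_j|^2$. Hence $\Delta\le-\sum_j|\alpha_j|^2\ln|\alpha_j|^2\le\ln M$, while $L\ge L_\phi=-\ln\max_bq_b$. Theorem~2 gives
\begin{align}
\Big|\Prob(\text{outcome } j)-|\alpha_j|^2\Big|\le C\left(\frac{1+\ln M}{\sqrt{L_\phi}}\right)^\kappa .
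\end{align}
This holds uniformly in the amplitudes $\alpha_j$, and establishes the third requirement as $L_\phi\to\infty$. The symmetry need not be exact, since it suffices that $\Delta\ll\sqrt L$.

The same theorem covers a continuous coordinate. Divide a box into $n$ equal cells, and let each be both a branch and a sector. If $|\psi(x)|^2$ is at most $D$ times its average over the box, then $L\ge\ln(n/D)$. Taking $\mu$ concentrated at $-\ln n$ gives $\Delta\le\sum_ap_a|\ln(np_a)|\le\ln D+1/e$. As the cells shrink, the probability of collapsing into any union of cells therefore approaches the integral of $|\psi(x)|^2$ over it, uniformly in the choice of cells.

Finally, the states $\ket{s_j}$ in Eq.~\eqref{eq:premeas} may include a distant system. The quantity $\E P_j(t)-P_j(0)$ is then the witness for superluminal signalling introduced in Ref.~\cite{witness}. Equation~\eqref{eq:born} shows that it vanishes uniformly in time as $L_\phi\to\infty$, even though the noise is correlated.

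\section{Discussion}
\label{sec:disc}
The model of Eq.~\eqref{eq:model} has state independent noise, like that of Ref.~\cite{MWW}, but needs no relation between its couplings. The condition $J>\Lambda$ is preserved by small changes of $g$, $f$, and $\tau$, and apart from the borderline case it is also necessary for stability. For macroscopic pointers, Born's rule therefore comes with stable collapse and does not have to be arranged separately. In the limit of large entropy, this also gives a positive answer to the question of Ref.~\cite{white}, whether correlated noise can give Born's rule in a many-state model of this form.

The square in Born's rule originates from the use of ordinary expectation values as arguments of $g$. If these were replaced by normalised $q$-th powers of the amplitudes, the same proof would give a $q$-th power rule.

The results have clear limits. Born's rule is asymptotic, and we have not optimised the exponent $\kappa$, so the bounds give no useful numbers for a specific device. The limit of large $L$ is taken at fixed couplings, and we claim no uniformity as $J\to\Lambda$ or in the limits of static or white noise. We assumed piecewise constant noise, independence between branches, and a Hamiltonian that does not mix them. Nothing is claimed about outcome statistics for $J\le\Lambda$, or for sectors of very different entropy. We also do not claim an exact absence of signalling, so there is no conflict with the uniqueness results that follow from demanding it for all states~\cite{Gisin,unique}.

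In conclusion, Born's rule can emerge from collapse dynamics in which the noise is independent of the state and no parameter is tuned. A natural next step is to ask whether this remains true for noise that couples locally to the constituents of a device, and is therefore correlated between branches.

\appendix

\section{Evolution over one correlation time}
\label{app:step}
In the appendices we set $\tau=1$, so that $p(k)$ is a Markov chain at integer times. The constants $C$, $c$, and $\kappa\le1$ may change from line to line, while those with a subscript are fixed. Empty branches stay empty, and are omitted when we take logarithms or ratios of weights. We write
\begin{align}
X_a(t)=\int_0^t\xi_a\,dt',\qquad Y=\sum_ap_a^2 .
\end{align}

Consider one step. A superscript $+$ indicates its end, and averages of such quantities are conditional on its start. The variables $V_a=e^{\xi_a-\Lambda}$ are independent, lie in $[1/C,C]$, and have mean one and variance $v>0$. By Eq.~\eqref{eq:speed}, the integral $\varphi_a=\int g(p_a)\,dt$ over the step obeys $0\le\varphi_a\le Cp_a$. Therefore
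\begin{align}
w_a^+=e^{\Lambda}w_aV_ae^{\varphi_a},\qquad p_a^+=\frac{p_aV_ae^{\varphi_a}}{1+W+\Theta},
\label{eq:step}
\end{align}
with $W=\sum_ap_a(V_a-1)$ and $\Theta=\sum_ap_aV_a(e^{\varphi_a}-1)$. Here $0\le\Theta\le CY$, $1+W\in[1/C,C]$, $\E W=0$, and $\E W^2=vY$.

For two solutions with the same noise, Eq.~\eqref{eq:weights} and the Lipschitz property give $|\dot p_a-\dot p_a'|\le C|p_a-p_a'|+Cp_a\|p-p'\|$. Applying Gr\"onwall's inequality first to the sum over $a$ and then to a single branch, we find for $0\le t\le1$ that
\begin{align}
|p_a(t)-p_a'(t)|\le C|p_a(0)-p'_a(0)|+Cp_a(0)\|p(0)-p'(0)\| .
\label{eq:gronwall}
\end{align}

\section{Stability of collapsed states}
\label{app:stab}
Let $J-\Lambda=4c_0>0$, and choose $\delta_0\le1/4$ with $2G\sqrt{\delta_0}\le c_0$. Suppose that $1-p_a(0)\le\delta\le\delta_0$. Let $F$ be the first integer such that the bound $1-p_a(t)\le\sqrt\delta\,e^{-c_0t}$ fails somewhere in $[0,F]$. We will show that
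\begin{align}
\Prob(F=k+1)\le C\delta^\kappa e^{-\kappa k}\qquad(k\ge0).
\label{eq:fail}
\end{align}
Summing over $k$ then proves Theorem~1(a), which is trivial for $\delta>\delta_0$ if $C$ is large enough.

Define $R_b=w_b/w_a$ and $R=\sum_{b\ne a}R_b$, so that $1-p_a\le R$ and $R(0)\le2\delta$. While the bound holds, $g(p_a)-g(p_b)\ge J-2G\sqrt\delta\ge\Lambda+3c_0$ for all $b\neq a$. If $F>k$, we thus have
\begin{align}
R(k)\le2\delta e^{-2c_0k}N_k,\qquad N_k=e^{-X_a(k)-c_0k}\sum_{b\ne a}\frac{R_b(0)}{2\delta}e^{X_b(k)-\Lambda k}.
\end{align}
Because $\xi$ has zero mean, there is an $s\in(0,1)$ with $\E e^{-s\xi}\le e^{sc_0}$. The two factors in $N_k$ are independent and the second has mean at most one, so Jensen's inequality gives $\E N_k^s\le1$. In one step $R$ grows by at most a factor $e^\Gamma$. The event $F=k+1$ therefore requires $N_k\ge c\,\delta^{-1/2}e^{c_0k}$, and Markov's inequality for $N_k^s$ yields Eq.~\eqref{eq:fail}.

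For Theorem~1(c), start from $Z=1$. Since $0\le g\le J$, we have $w_1(k)\le e^{Jk+X_1(k)}$ and $Z(k)\ge\frac{\delta}{n-1}\sum_{b>1}e^{X_b(k)}$. The last expression tends to $\delta e^{\Lambda k}$ as $n\to\infty$, by the law of large numbers. Hence
\begin{align}
\limsup_{n\to\infty}\E\,p_1(k)\le\E\min\big\{1,\;\delta^{-1}e^{X_1(k)-(\Lambda-J)k}\big\}.
\end{align}
For $J<\Lambda$ this vanishes as $k\to\infty$, because $X_1(k)/k\to0$ almost surely.

\section{Completion of the collapse}
\label{app:collapse}
From here on $J>\Lambda$. We first show that $T$ is finite, and that for some constant $\beta>0$ and every initial state,
\begin{align}
\E\, e^{\beta\Sigma}\le C,\qquad \Sigma=\sum_{k<T}Y(k).
\label{eq:budget}
\end{align}
We divide the evolution into attempts at collapse, each with three stages. The \emph{cost} of a stretch of time is the sum of $Y(k)$ over its steps.

\emph{Stage 1: some branch becomes heavy.} Equation~\eqref{eq:step} and the inequality $(1+x)^{-2}\ge1-2x$ give $Y^+\ge\sum_ap_a^2V_a^2(1-2W-2\Theta)$. Since $\E V_a^2=1+v$ and $|\E V_a^2W|\le Cp_a$, it follows that
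\begin{align}
\E Y^+\ge\big(1+v-C\max_ap_a\big)Y .
\end{align}
There is thus a constant $p_*>0$ such that $\E Y^+-Y\ge vY/2$ whenever $\max_ap_a<p_*$. The stage ends at the first integer time with $\max_ap_a\ge p_*$. As $Y\le1$, optional stopping shows that its mean cost is at most $2/v$, from any starting state. As $Y\ge1/n$, it ends almost surely. The cost exceeds $4/v$ with probability at most $1/2$. Restarting whenever this happens shows that it exceeds $i(4/v+1)$ with probability at most $2^{-i}$.

\emph{Stage 2: the heaviest branch $a$ takes over.} Reset the clock to zero. Choose $\delta_1\le\delta_0$ so small that Eq.~\eqref{eq:fail} gives $\Prob(F<\infty)\le1/2$ for $\delta=\delta_1$. Let $\xi_+$ be the upper end of the support of $f$, so that $\xi_+>\Lambda$. Fix an integer $m$, and then a number $\zeta>0$, such that
\begin{align}
e^{1-(\xi_+-\Lambda)m}\le p_*\delta_1/2,\qquad \zeta me^{Gm}\le1 .
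\end{align}
The stage lasts $m$ steps. With a fixed positive probability, $\xi_a\ge\xi_+-\zeta$ in all of them, and we condition on this event. Each $y_b=\ln R_b$ starts at a non-positive value. Because $g$ is monotonic and Lipschitz, $g(p_b)-g(p_a)\le G\max(y_b,0)$, and hence $\dot y_b\le\zeta+G\max(y_b,0)$. Integrating gives $G\max(y_b,0)\le\zeta(e^{Gt}-1)$, which in turn implies $\dot y_b\le\xi_b-\xi_++\zeta e^{Gm}$. Therefore
\begin{align}
R(m)\le e^{1-\xi_+m}\sum_{b\ne a}R_b(0)e^{X_b(m)} .
\end{align}
Since $R(0)\le1/p_*$, the conditional mean of $R(m)$ is at most $\delta_1/2$. So $R(m)\le\delta_1$ with conditional probability at least $1/2$. If $R(m)>\delta_1$, the attempt fails and a new one begins.

\emph{Stage 3: the branch stays dominant.} Apply Appendix~\ref{app:stab} with $\delta=\delta_1$. If $F=\infty$, the attempt succeeds, and $T$ is no later than the end of stage 2. Otherwise the attempt fails, and a new one begins after $F$ steps.

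Let $S$ be the cost of an attempt, omitting stage 3 if it succeeds. By the estimates above and Eq.~\eqref{eq:fail}, $S$ has an exponential tail and the attempt succeeds with probability at least some $c_1>0$, both uniformly in the starting state. For small enough $\beta$ we then have $\E e^{\beta S}\le1+c_1/2$, to which failed attempts contribute at most $1-c_1/2$. The strong Markov property and a geometric sum over the number of failures give $T<\infty$ and Eq.~\eqref{eq:budget}.

To bound $T$ itself, let $Q=\sum_a\sqrt{p_a}$, which lies in $[1,\sqrt n]$, and let $\rho=\E\sqrt{V_a}<1$. We use Eq.~\eqref{eq:step}, the bound $(1+W)^{-1/2}\le1-W/2+CW^2$, and the fact that $\E\sqrt{V_a}\,W\ge0$. These give $\E\sqrt{p_a^+}\le\sqrt{p_a}\,(1+Cp_a)(\rho+CY)$. Chebyshev's sum inequality implies $\sum_ap_a^{3/2}\le YQ$, and so $\E Q^+\le\rho\,Qe^{CY}$. Thus
\begin{align}
\mathcal M_k=Q(k)\,\rho^{-k}\exp\Big(-C\sum_{i<k}Y(i)\Big)
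\end{align}
is a non-negative supermartingale. Its supremum exceeds $e^x\sqrt n$ with probability at most $e^{-x}$. Evaluating it at $k=T$ gives $T\ln(1/\rho)\le\ln\sup_k\mathcal M_k+C\Sigma$. Averaging this inequality completes the proof of Theorem~1(b).

\section{Continuity in the initial state}
\label{app:cont}
We now prove Eq.~\eqref{eq:cont}. Start two solutions from $w=p(0)$ and $w'=p'(0)$, drive them with the same noise, and define
\begin{align}
d_a=\frac{|w_a-w_a'|}{Z},\qquad r=\sum_ad_a,\qquad u_a=\frac{d_a}{r},\qquad Y_u=\sum_au_a^2 .
\end{align}
The initial value of $r$ is $r_0=\|p(0)-p'(0)\|$. We may assume that it is non-zero and small, since the claim is trivial otherwise.

For $r\le1/2$ we have $|p_a-p_a'|\le2d_a+2p_ar$, and so $\|p-p'\|\le4r$. It follows that $\varphi_a'\le C(p_a+d_a)$ and, by Eq.~\eqref{eq:gronwall}, that $|\varphi_a-\varphi_a'|\le C(d_a+p_ar)$. Equation~\eqref{eq:step} then gives
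\begin{align}
\frac{|w_a^+-w_a'^+|}{e^\Lambda Z}\le V_a\Big(d_ae^{\varphi_a'}+p_a\big|e^{\varphi_a}-e^{\varphi_a'}\big|\Big)\le V_ad_a+C\big(p_ad_a+d_a^2+p_a^2r\big).
\end{align}
We sum over $a$, and use $Z^+\ge e^\Lambda Z(1+W)$ and $\sum_ap_au_a\le\sqrt{YY_u}$. With $U=\sum_au_a(V_a-1)$, the result is
\begin{align}
\frac{r^+}{r}\le\frac{1+U+C\big(\sqrt{YY_u}+rY_u+Y\big)}{1+W}.
\end{align}
Both $1+U$ and $1+W$ lie in $[1/C,C]$. On this range, Taylor's theorem gives $\sqrt{1+U}\le1+U/2-cU^2$, and hence
\begin{align}
\sqrt{\frac{1+U}{1+W}}\le1+\frac{U-W}{2}-cU^2+C\big(|UW|+W^2\big).
\end{align}
Using $\E U=0$, $\E U^2=vY_u$, and $\E|UW|\le v\sqrt{YY_u}$, we arrive at
\begin{align}
\E\sqrt{r^+/r}\le1-cY_u+C\big(\sqrt{YY_u}+rY_u+Y\big)\le1+C_1Y .
\end{align}
The last step holds if $r$ is at most a small constant $r_1$, because the negative term then absorbs all dependence on $Y_u$. The growth of differences is thus controlled by the same cost that was bounded in Eq.~\eqref{eq:budget}.

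It follows that $\sqrt{r(k)}\exp[-C_1\sum_{i<k}Y(i)]$, stopped when $r$ first exceeds $r_1$, is a non-negative supermartingale. Except with probability $r_0^{1/4}$, it never exceeds $r_0^{1/4}$. Let $\ell=\lfloor\ln(1/r_0)/(16C_1)\rfloor$. By Eq.~\eqref{eq:budget}, $\Sigma\le\ell$ except with probability $Cr_0^\kappa$. Outside these two exceptional events, $\sum_{i<k}Y(i)\le2\ell$ for $k\le T+\ell$. For all such $k$ we then have $r(k)\le r_0^{1/4}<r_1$, so the stopping has not occurred.

Let $\sigma$ be the first integer time at which some branch has $1-p_a\le e^{-c_0\ell}$. This is a stopping time, and $\sigma\le T+\ell$. Outside the exceptional events, Eq.~\eqref{eq:gronwall} gives $\|p-p'\|\le Cr_0^{1/4}$ at all times up to $\sigma$. Whenever $r(\sigma)\le r_0^{1/4}$, both solutions have weight at least $1-\delta$ on the same branch at time $\sigma$, with $\delta=e^{-c_0\ell}+4r_0^{1/4}\le Cr_0^\kappa$. Applying Theorem~1(a) to each of them from time $\sigma$, they keep weight at least $1-\sqrt\delta$ there forever, except with probability $C\delta^\kappa$. Altogether, $\sup_t\|p-p'\|\le Cr_0^\kappa$ except with probability $Cr_0^\kappa$. Since the distance never exceeds two, Eq.~\eqref{eq:cont} follows.

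\section{Emergence of Born's rule}
\label{app:born}
Write $P=P_A(0)$ and $\eta=(1+\Delta)/\sqrt L$. We may assume that $\eta$ is small, and hence that $L$ is large.

\emph{Early times.} Let $k_0=\lfloor L/(2\Gamma)\rfloor$. For $t\le k_0$, Eq.~\eqref{eq:speed} gives $p_a(t)\le e^{-L/2}$, so the non-linear term changes each $\ln w_a$ by at most $Gk_0e^{-L/2}$. Define
\begin{align}
z_a(t)=p_a(0)\,\frac{e^{X_a(t)}}{\E e^{X_a(t)}} .
\end{align}
These variables are independent and have means $p_a(0)$. They obey $z_a\le e^{-L+Bt}\le e^{-3L/4}$, so their sum has mean one and variance at most $e^{-3L/4}$. Hence
\begin{align}
\E\|p(t)-z(t)\|\le Ce^{-L/4}\qquad(t\le k_0).
\label{eq:early}
\end{align}
Since $\E\sum_{a\in A}z_a=P$, this proves Eq.~\eqref{eq:born} for $t\le k_0$. From now on $z_a=z_a(k_0)$.

\emph{Insensitivity to shifts.} Let $\nu$ be the distribution of a sum of $k_0$ independent steps with the probability density $\tilde f(x)=e^xf(x+\Lambda)$. For any interval $I$,
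\begin{align}
\E\big[z_a\mathbf 1(\ln z_a\in I)\big]=p_a(0)\,\nu\big(I-\ln p_a(0)\big).
\label{eq:tilt}
\end{align}
Writing $\|\cdot\|$ also for the total variation norm, we have
\begin{align}
\|\nu(\cdot-y)-\nu\|\le C(1+|y|)/\sqrt{k_0}.
\label{eq:shift}
\end{align}
This is a standard coupling estimate~\cite{Lindvall}, whose proof we include. Translation is continuous on integrable functions, so there is a $y_0>0$ such that $f_y(x)=\min\{\tilde f(x),\tilde f(x+y)\}$ has integral at least $1/2$ for $0<y\le y_0$. Now $\tilde f(x)\ge\frac12f_y(x)+\frac12f_y(x-y)$. With probability at least $1/2$, a step can therefore be generated as a random number plus $y$ times an independent fair coin with values $0$ and $1$. Condition on everything except the coins, and suppose that there are $i$ of them. A shift by $y$ then changes the distribution of the sum by twice the largest binomial probability, which is at most $2/\sqrt{i+1}$. Averaging over $i$ gives $C/\sqrt{k_0}$, and other shifts follow from the triangle inequality.

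\emph{Sorting the branches by weight.} Let $h=L^{-1/2}$, and place branch $a$ in bin $i$ if $\ln z_a\in I_i=[ih,(i+1)h)$. Let $z^{(i)}$ be the sum of $z_a$ over bin $i$, and $z_A^{(i)}$ the part that comes from $A$. By Eq.~\eqref{eq:tilt},
\begin{align}
\E z_A^{(i)}=\sum_{j\subset A}P_j(0)\,(\mu_j*\nu)(I_i),
\end{align}
where $*$ denotes convolution. Choose $\mu$ with $\sum_jP_j(0)\mathcal W(\mu_j,\mu)\le\Delta+1$. Equation~\eqref{eq:shift} implies $\|\mu_j*\nu-\mu*\nu\|\le C[1+\mathcal W(\mu_j,\mu)]/\sqrt{k_0}$, and so
\begin{align}
\sum_i\big|\E z_A^{(i)}-P\,(\mu*\nu)(I_i)\big|\le C\eta .
\end{align}
By independence, $\mathrm{Var}\,z_A^{(i)}\le e^{(i+1)h}\,\E z_A^{(i)}$, and only bins with $ih\le-3L/4$ can be occupied. The Cauchy--Schwarz inequality then gives
\begin{align}
\sum_i\E\big|z_A^{(i)}-\E z_A^{(i)}\big|\le\Big(\sum_{ih\le-3L/4}e^{(i+1)h}\Big)^{1/2}\le Ch^{-1/2}e^{-3L/8}.
\end{align}
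Both estimates also hold for the set of all branches, with $P$ replaced by one. Combining them,
\begin{align}
\E\sum_i\big|z_A^{(i)}-Pz^{(i)}\big|\le C\eta .
\label{eq:bins}
\end{align}

\emph{Rounding.} Let $\hat p$ be the normalised set of weights with $\hat p_a\propto e^{ih}$ for $a$ in bin $i$. Then $\E\|\hat p-z\|\le Ch$, and Eq.~\eqref{eq:early} gives $\E\|\hat p-p(k_0)\|\le Ch\le C\eta$. For each occupied bin, let $\hat p^{(i)}$ be its total weight and $x_i$ the fraction of its branches that belong to $A$. Equation~\eqref{eq:bins} becomes
\begin{align}
\E\sum_i\hat p^{(i)}|x_i-P|\le C\eta .
\end{align}
Call a bin bad if $|x_i-P|>\sqrt\eta$. The total weight $\lambda$ of the bad bins obeys $\E\lambda\le C\sqrt\eta$. The event $\lambda=1$ has probability at most $C\sqrt\eta$, and we discard it at that cost. Otherwise, remove the bad bins from $\hat p$ and normalise, which moves it by a distance $2\lambda$. Call the result $p'(k_0)$. Its mean distance from $p(k_0)$ is at most $C\sqrt\eta$.

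\emph{Symmetry.} Evolve $p'$ from time $k_0$ with the same noise as $p$, and condition on the noise before $k_0$. The branches in one bin start with equal weights and feel independent, identically distributed noise. They therefore have equal mean weights at all later times, while the bad bins stay empty. The conditional mean of $P'_A(t)$ is thus a convex combination of the fractions $x_i$ of the remaining bins, and lies within $\sqrt\eta$ of $P$.

Applying Eq.~\eqref{eq:cont} from time $k_0$, followed by Jensen's inequality, we obtain
\begin{align}
\big|\E P_A(t)-P\big|\le C\sqrt\eta+C\eta^{\kappa/2}\qquad(t\ge k_0).
\end{align}
This proves Eq.~\eqref{eq:born}. By Theorem~1(b), $P_A(t)$ tends to one if the state collapses into $A$, and to zero otherwise. Its mean therefore tends to the probability of that outcome, which completes the proof of Theorem~2.

\end{document}
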